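\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sH}{\mathscr H_e}
\newcommand{\Ve}{\mathcal V_e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dvol}{dvol}

\begin{document}

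\title[Sharp conditions for domains on stratified spaces]
{Sharp spectral conditions for the domains of Dirac and Laplace type operators on stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be the Gauss--Bonnet or the spin Dirac operator on a compact stratified space of any depth with an iterated cone-edge metric, and let $\gamma$ be the spectral gap of the operators induced on the links. We prove that $D^m$ is essentially self-adjoint if and only if $\gamma\ge m-\frac12$, and that its maximal domain is the weighted edge Sobolev space of order and weight $m$ if and only if $\gamma>m-\frac12$. Without any gap condition, we decide when the minimal domain is that Sobolev space. We also obtain the sharp range for real powers of $|D|$. The eigenvalues on the links may vary along the strata, and all borderline cases are included.
\end{abstract}

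\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Orbit spaces, polyhedra and many limits of smooth manifolds carry metrics with iterated conical singularities. The regular part of such a space is incomplete, and its geometric operators may have many closed extensions. Spectral geometry in this setting therefore starts with two questions: when is the extension unique, and what is its domain?

For isolated cones these questions were studied by Cheeger \cite{Che}, Chou \cite{Cho}, Br\"uning and Seeley \cite{BS} and Lesch \cite{Les}. For simple edges the basic tool is the calculus of Mazzeo \cite{Maz}. In arbitrary depth, Albin, Leichtnam, Mazzeo and Piazza \cite{ALMP} proved essential self-adjointness of the signature operator on suitably scaled Witt spaces. Hartmann, Lesch and Vertman \cite{HLV} identified the domains of a Dirac operator and of its square with weighted edge Sobolev spaces, provided that the operators on the links have a large enough spectral gap. Such an identification is useful because these spaces do not change when the metric is varied. Here we find the necessary and sufficient conditions, in every depth and for every power of the operator.

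Let $M$ be the regular part of a compact smoothly stratified space with an iterated cone-edge metric, and let $\rho$ be a total boundary defining function on its resolution. We write $\sH^{s,\delta}(M)=\rho^\delta\sH^s(M)$ for the weighted edge Sobolev spaces. At a singular point $p$ with link $F_p$, a Dirac operator $D$ is modelled on $\Gamma(\partial_x+x^{-1}S_p)+T$. Here $x$ is the radial variable, $T$ acts along the stratum, and the \emph{link operator} $S_p$ is a symmetric operator of Dirac type on $F_p$. The \emph{spectral gap} is
\begin{equation}\label{gamma}
\gamma:=\inf\bigl\{\|S_pv\| : p \text{ a singular point},\ v\in C_0^\infty(F_p),\ \|v\|=1\bigr\}.
\end{equation}
We also need the polynomials
\[
P_m(t):=\prod_{l=1}^m\bigl(t+(-1)^l(l-\half)\bigr).
\]

\begin{theorem}\label{main}
Let $D$ be the Gauss--Bonnet operator, the spin Dirac operator, or any other geometric Dirac operator on $M$ in the sense of Definition \ref{def-dirac}. Let $m\ge1$ be an integer.
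\begin{enumerate}
\item[(a)] $\sD_{\max}(D^m)=\sD_{\min}(D^m)$ if and only if $\gamma\ge m-\frac12$.
\item[(b)] $\sD_{\max}(D^m)=\sD_{\min}(D^m)=\sH^{m,m}(M)$ if and only if $\gamma>m-\frac12$.
\item[(c)] $\sD_{\min}(D^m)=\sH^{m,m}(M)$ if and only if there is $c>0$ such that $\|P_m(S_p)v\|\ge c\|v\|$ for all singular points $p$ and all $v\in C_0^\infty(F_p)$.
\end{enumerate}
\end{theorem}

Thus the threshold is $\frac12$ for $D$ and $\frac32$ for the Laplacian $D^2$. The theorem assumes neither a Witt condition nor constancy of the eigenvalues of $S_p$.

Parts (a) and (b) come from a result on real powers. Let $\sigma$ be the infimum of the moduli of those eigenvalues of the link operators whose eigensections lie in $\sH^{0,1/2}$; see Definition \ref{def-sigma}. We shall see that $\sigma\le\gamma$, with equality if $\gamma\ge\frac12$.

\begin{theorem}\label{scale}
Assume $\sigma>0$. Then $D$ is self-adjoint with discrete spectrum on $\sD_{\max}(D)\cap\rho^{1/2}L^2$. For this realization and every real $s\ge0$:
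\begin{enumerate}
\item[(a)] $C_0^\infty(M)$ is a core for $|D|^s$ if and only if $s\le\sigma+\frac12$.
\item[(b)] $\sD(|D|^s)=\sH^{s,s}(M)$ if and only if $s<\sigma+\frac12$.
\end{enumerate}
\end{theorem}

We now compare these statements with the literature. The closest result is \cite[Theorem 1.1]{HLV}. It asserts the equalities in Theorem \ref{main}(b) for $m=1,2$ under the spectral Witt condition $\gamma>1$, and it is restated in \cite[Theorem 4.2]{HLV2} under the condition $\gamma>2$. Whether a smaller gap suffices is left open in \cite[Remark 4.1]{HLV}. Theorem \ref{main} gives the optimal constants. It also shows that $\gamma>1$ is not enough for $D^2$. For instance, the spin Dirac operator on the round $S^4$ with one marked point has $\gamma=\frac32$, and a smooth spinor which does not vanish at that point lies in $\sD_{\max}(D^2)$ but not in $\rho^2L^2$. (The identity $S(S+1)=(|S|+\frac12)^2-\frac14$ used in \cite[\S4.3]{HLV} fails on the negative spectrum of $S$.)

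In depth one, sharp sufficient conditions were largely known. Albin and Gell-Redman \cite[Theorem 1.1]{AGR1} prove that the spin Dirac operator is essentially self-adjoint if $\gamma\ge\frac12$. Gil, Krainer and Mendoza \cite[Theorem 4.2]{GKM} give a sufficient condition for the minimal domain of an elliptic wedge operator to be $\sH^{m,m}$. Albin, Rochon and Sher \cite[\S\S1--2]{ARS} give criteria of both kinds in terms of indicial roots, and apply them to the de Rham operator and the Hodge Laplacian.

In arbitrary depth, the realization in Theorem \ref{scale} is the vertical APS domain of Albin and Gell-Redman \cite{AGR2}. They prove its self-adjointness and discreteness for totally geodesic wedge metrics, and they also discuss the ``geometric Witt condition'', which is $\gamma\ge\frac12$. We therefore claim no novelty for the first assertion of Theorem \ref{scale}, or for the sufficiency in Theorem \ref{main}(a) when $m=1$. To our knowledge, the other assertions are new in arbitrary depth.

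The proofs use neither Bessel functions nor a singular pseudodifferential calculus. From \cite{HLV} we take the abstract model edge with its commutation relations, and the use of interpolation scales. We estimate the model operator by pairing the equation with the sign of $S_p$, a device familiar from the operator $\partial_t+S$ on a cylinder. The estimate is transplanted to $M$ by a quadratic partition of unity, as in the IMS method \cite{CFKS}. The essential point is that the constant grows only like $1/\eps$ at distance $\eps$ from the critical weight. This lets us reach the critical weight itself, one stratum at a time.

\section{Stratified spaces and edge Sobolev spaces}

\subsection{The resolution}
Let $\overline M$ be a compact smoothly stratified space of dimension $n$ with no stratum of codimension one, and let $M$ be its regular part. We use the following standard description, see \cite[\S2]{ALMP} and \cite[\S1]{AGR2}.

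Let $Y_1,\dots,Y_k$ be the singular strata, numbered so that their dimensions do not decrease. The resolution $\wt M$ is a compact manifold with corners whose interior is $M$. To $Y_j$ corresponds a boundary hypersurface of $\wt M$, which fibres over the resolution $\wt Y_j$ of $\overline Y_j$. The fibre over $p\in\wt Y_j$ is the resolution $\wt F_p$ of the link, and $F_p$ denotes its interior. Note that $\wt Y_j$ is compact with interior $Y_j$.

We fix mutually compatible collars and boundary defining functions $x_j\colon\wt M\to[0,1]$, and put
\[
r_j:=x_1\cdots x_{j-1},\qquad \rho:=r_{k+1}=x_1\cdots x_k .
\]
Over a small contractible open set $V\subset\wt Y_j$ the $j$-th collar is a \emph{product neighbourhood} $[0,c_0)\times V\times\wt F$. Its first coordinate is $x=x_j$. The functions $x_1,\dots,x_{j-1}$ depend only on $y\in V$, and $x_{j+1},\dots,x_k$ are functions on $\wt F$. In such a neighbourhood we write
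\[
b=\dim Y_j,\qquad f=\dim F,\qquad r=r_j,\qquad \rho=r\,x\,\rho_F .
\]
The edge vector fields $\Ve(M)$ are spanned there, over the smooth functions, by
\[
x\rho_F\,\partial_x,\qquad x\rho_F\,\Ve(Y_j),\qquad \Ve(F).
\]
They are tangent to the boundary, form a Lie algebra, and generate the edge differential operators $\Diff^*_e$. The spaces $\Ve$ and $\rho^{-1}\Ve$ are the sections of vector bundles ${}^eTM$ and ${}^{ie}TM$ over $\wt M$. Below, $C^\infty$ means smooth up to all faces of $\wt M$.

\begin{definition}
A metric $g$ on $M$ is an \emph{iterated cone-edge metric} if $\rho^{-2}g$ is a smooth metric on ${}^eTM$ and, in every product neighbourhood,
\begin{equation}\label{metric}
g=r^2\bigl(\hat g_Y+dx^2+x^2g_F(y)\bigr)+h,\qquad h\in x\,C^\infty(\operatorname{Sym}^2\,{}^{ie}T^*M).
\end{equation}
Here $\hat g_Y$ is a smooth metric on ${}^eTY_j$, and $g_F(y)$ is a family of iterated cone-edge metrics on $F$, smooth in $y\in V$.
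\end{definition}

If $V$ lies in the interior $Y_j$, the radial variable $rx$ turns \eqref{metric} into the usual form $dx^2+g_Y+x^2g_F+h$ of \cite[\S2]{HLV}. The mixed terms which come from a horizontal distribution are part of $h$. Formula \eqref{metric} makes explicit the usual convention that this decomposition is smooth up to the corners.

\subsection{Weighted Sobolev spaces}
Let $W_1,\dots,W_n$ be a local frame of ${}^eTM$. In coordinates adapted to the corners, the affine maps $\xi\mapsto q+\sum\xi_iW_i(q)$, with $q\in M$ and $|\xi|<c$, are charts of $M$. In these charts the metric $\rho^{-2}g$, its inverse, every edge vector field and the functions $\log(x_j/x_j(q))$ are bounded with all derivatives, uniformly in $q$. Hence $(M,\rho^{-2}g)$ has bounded geometry. For the same reason, so has $(Y_j,\hat g_Y)$.

Sections take values in a Hermitian bundle over $\wt M$, which we omit from the notation. The norm of $L^2=L^2(M,g)$ is $\|\cdot\|$. For an integer $s\ge0$ let $\sH^s=\{u:\Diff_e^s\,u\subset L^2\}$. For real $s$ define $\sH^s$ by complex interpolation and duality. The norm of $\sH^{s,\delta}=\rho^\delta\sH^s$ is $\|\cdot\|_{s,\delta}$. The following facts are standard consequences of bounded geometry, see \cite{Ama,Shu}.

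\begin{enumerate}
\item[(S1)] $C_0^\infty(M)$ is dense in $\sH^{s,\delta}$, and the $L^2$ pairing identifies the dual space with $\sH^{-s,-\delta}$. The inclusion $\sH^{s,\delta}\subset\sH^{s',\delta'}$ is compact if $s>s'$ and $\delta>\delta'$. Moreover $[L^2,\sH^{s,s}]_\theta=\sH^{\theta s,\theta s}$.
\item[(S2)] An operator $A\in\rho^{-m}\Diff^m_e$ is bounded from $\sH^{s,\delta}$ to $\sH^{s-m,\delta-m}$. If $\rho^mA$ is elliptic as an edge operator, then $A$ has a parametrix, bounded in the opposite direction, whose remainders map $\sH^{t,\delta}$ to $\sH^{s,\delta}$ for all $s,t,\delta$. In particular, for $u\in\sH^{t,\delta}$,
\[
\|u\|_{s,\delta}\le C\bigl(\|Au\|_{s-m,\delta-m}+\|u\|_{t,\delta}\bigr),
\]
and injectivity and surjectivity of $A\colon\sH^{s,\delta}\to\sH^{s-m,\delta-m}$ do not depend on $s$.
\end{enumerate}
Two norms occur so often that we abbreviate them:
\[
\|u\|_+:=\|\rho^{-1/2}u\|,\qquad \|u\|_-:=\|\rho^{1/2}u\|.
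\]

\section{Dirac operators and their link operators}

\subsection{Geometric Dirac operators}
The induction needs a class of operators which is stable under passage to links. Let $\mathcal P$ be the orthonormal frame bundle of ${}^{ie}TM$, with group $G=O(n)$, or a spin structure, with group $G=\operatorname{Spin}(n)$. Let $(\Sigma,\pi)$ be a finite-dimensional unitary $G$-module with an equivariant skew-adjoint Clifford multiplication $\cl$, where $\cl(e)^2=-|e|^2$. Let $E'$ be a Hermitian bundle with a metric connection, both smooth on $\wt M$.

\begin{definition}\label{def-dirac}
A \emph{geometric Dirac operator} is an operator $D=\sum_i\cl(e_i)\nabla_{e_i}+B$ on $E=(\mathcal P\times_G\Sigma)\otimes E'$. Here $(e_i)$ is an orthonormal frame, $\nabla$ is induced by the Levi-Civita connection and the connection of $E'$, and $B\in C^\infty(\operatorname{End}E)$ is self-adjoint.
\end{definition}

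The Gauss--Bonnet and spin Dirac operators are examples. Such a $D$ is symmetric on $C_0^\infty(M)$, and $\rho D$ is an elliptic edge operator. As usual, $\sD_{\max}(D^m)=\{u\in L^2:D^mu\in L^2\}$, and $\sD_{\min}(D^m)$ is the graph closure of $C_0^\infty(M)$. By (S1) and (S2), $\sH^{m,m}\subset\sD_{\min}(D^m)$. We record two more facts.

\begin{enumerate}
\item[(S3)] Let $\lambda\in\C$, and let $w>0$ be locally Lipschitz with $\rho|d\log w|\le C_0$. Then
\[
\|w\nabla u\|_-\le C\bigl(\|w(D-\lambda)u\|_-+\|wu\|_+\bigr),
\]
where $C$ depends on $w$ only through $C_0$. If the right hand side is finite, then $u$ can be approximated in this norm by elements of $C_0^\infty(M)$ supported in any given neighbourhood of $\supp u$.
\item[(S4)] If $u,u'\in H^1_{\rm loc}$ and the functions $|Du||u'|$, $|u||Du'|$ and $\rho^{-1}|u||u'|$ are integrable, then $\langle Du,u'\rangle=\langle u,Du'\rangle$.
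\end{enumerate}
The inequality in (S3) is the sum of the interior elliptic estimates in the charts above, on each of which $w$ is comparable to a constant. For the other statements, multiply by $\chi_R=\chi(R^{-1}\log\rho)$, where $\chi\in C_0^\infty(\R)$ equals $1$ near $0$. Then use $\rho|d\chi_R|\le C/R$ and mollify.

\subsection{The link operators}
Let $Z_1,\dots,Z_b$ be a $\hat g_Y$-orthonormal frame of ${}^eTY_j$ over $V$, and let $p\in V$. By \eqref{metric} there is an orthogonal splitting
\begin{equation}\label{split}
{}^{ie}TM|_{\wt F_p}=\R^b\oplus\R e_0\oplus{}^{ie}TF_p ,
\end{equation}
where $\R^b$ is spanned by the $r^{-1}Z_a$ and $e_0=r^{-1}\partial_x$. It reduces $\mathcal P$ to the frame bundle, or to a spin structure, of $F_p$. Let $\nabla^F$ be the resulting connection on $E|_{F_p}$. Put $\Gamma=\cl(e_0)$ and $\Gamma_a=\cl(r^{-1}Z_a)$.

Let $e_1,\dots,e_f$ be an orthonormal frame of $F_p$, and let $e_0\wedge e_i$ be the infinitesimal rotation which sends $e_0$ to $e_i$. The \emph{link operator} is
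\begin{equation}\label{link}
\begin{split}
S_p&:=\sum_{i=1}^f\cl(e_i)\cl(e_0)\bigl(\nabla^F_{e_i}+A_i\bigr),\\
A_i&:=\pi_*(e_0\wedge e_i)-\half\cl(e_0)\cl(e_i).
\end{split}
\end{equation}
It is defined for all $p\in\wt Y_j$, including boundary points.

\begin{lemma}\label{links}
Let $p\in\wt Y_j$. Then $S_p$ is a geometric Dirac operator on $F_p$, and
\begin{equation}\label{comm}
\Gamma S_p=-S_p\Gamma,\qquad\Gamma_aS_p=S_p\Gamma_a .
\end{equation}
Every link operator of $S_p$ is one of the operators $S_q$ with $q\in\wt Y_l$ and $l>j$.
\end{lemma}

\begin{proof}
The $A_i$ are skew-adjoint, and by equivariance they commute with Clifford multiplication. For vectors tangent to $F_p$ put $\cl'(e)=\cl(e)\Gamma$. Then $\cl'(e)\cl'(e')=\cl(e)\cl(e')$. So $\cl'$ is a skew-adjoint Clifford multiplication, and $\sum\cl'(e_i)A_i$ is a smooth self-adjoint endomorphism. Since $\cl'(e)$ anticommutes with $\Gamma$ and commutes with $\Gamma_a$, the first two claims follow.

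The fibres of the boundary fibrations of $\wt F_p$ are those $\wt F_q$, with $q\in\wt Y_l$ and $l>j$, which lie in $\wt F_p$. By \eqref{metric}, $\rho_F^{-2}g_F(p)$ is the quotient of $\rho^{-2}g$ under the restriction map ${}^eTM|_{\wt F_p}\to{}^eTF_p$, and $e_0$ is the gradient of $x_1\cdots x_j$. These descriptions are transitive, and the collars are compatible. Hence we obtain the same metric on $F_q$ and the same splitting \eqref{split} whether we pass from $M$ to $F_q$ directly or through $F_p$. Finally, \eqref{link} involves $\cl$ only through products of two factors, and these agree for $\cl$ and $\cl'$.
\end{proof}

\begin{definition}\label{def-sigma}
Let $\sigma_j$ be the infimum of all $|\mu|$ such that $S_pv=\mu v$ for some $p\in\wt Y_j$ and some nonzero $v\in\sH^{0,1/2}(F_p)$. Put $\sigma=\sigma(D):=\min_j\sigma_j$. If there are no singular strata, put $\sigma=\gamma=\infty$.
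\end{definition}

By Lemma \ref{links},
\begin{equation}\label{inherit}
\sigma(S_p)\ge\min_{l>j}\sigma_l\qquad\text{for }p\in\wt Y_j .
\end{equation}

\subsection{The normal form near a stratum}

\begin{lemma}\label{normal}
In a product neighbourhood there is a pointwise linear, unitary identification of $L^2$ with $L^2(dx\,\dvol_{\hat g_Y};L^2(F))$ under which
\begin{equation}\label{nf}
rD=\Gamma\bigl(\partial_x+x^{-1}S(y)\bigr)+\sum_a\Gamma_aZ_a+\mathcal R,\qquad\mathcal R\in\rho_F^{-1}\Diff^1_e .
\end{equation}
Here $\Gamma$ and $\Gamma_a$ do not depend on $(x,y)$. The family $S(y)\in\rho_F^{-1}\Diff^1_e(F)$ is smooth in $y\in V$, and $S(y)$ is unitarily equivalent to $S_y$ through a bundle isomorphism which is smooth on $V\times\wt F$.
\end{lemma}

\begin{proof}
We compare frames as in \cite{BG}. Fix $y_0\in V$ and a local $g_F(y_0)$-orthonormal frame of ${}^{ie}TF$. Applying the inverse square root of its Gram matrix gives a $g_F(y)$-orthonormal frame $(e_i)$. The frame
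\begin{equation}\label{frame}
r^{-1}Z_a,\qquad r^{-1}\partial_x,\qquad(rx)^{-1}e_i
\end{equation}
has Gram matrix in $1+xC^\infty$ with respect to $g$, and we orthonormalize it in the same way. Both steps commute with changes of the initial frame. They therefore identify $\mathcal P$ with a pull-back from $\wt F_{y_0}$. We also identify $E'$ unitarily with a pull-back.

By Koszul's formula, the connection coefficients in an orthonormal frame are universal linear combinations of its structure functions. These functions lie in $\rho^{-1}C^\infty$. We compute $D$ modulo $x\rho^{-1}\Diff^1_e=(r\rho_F)^{-1}\Diff^1_e$. The second orthonormalization then has no effect, because $\Ve$ preserves $xC^\infty$. The brackets in \eqref{frame} which involve some $Z_a$ have structure functions in $r^{-1}C^\infty$, so they drop out. So does $B$, and the connection of $E'$ contributes only through its restriction to $F_y$. The remaining brackets are those of a metric cone, and give
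\[
\nabla_{(rx)^{-1}e_i}\equiv(rx)^{-1}\bigl(\nabla^F_{e_i}+\pi_*(e_0\wedge e_i)\bigr).
\]
Hence $rD\equiv\Gamma\bigl(\partial_x+x^{-1}(S_y+f/2)\bigr)+\sum\Gamma_aZ_a$ modulo $\rho_F^{-1}\Diff^1_e$.

Finally, $\dvol_g=r^nx^f(1+xC^\infty)\,dx\,\dvol_{\hat g_Y}\dvol_{g_F(y)}$. Multiply sections by the square root of its density with respect to $dx\,\dvol_{\hat g_Y}\dvol_{g_F(y_0)}$. This removes $f/2$, conjugates $S_y$ to an operator $S(y)$ on the fixed space $L^2(F)$, and otherwise only adds terms of the type $\mathcal R$.
\end{proof}

From now on we identify $S(p)$ with $S_p$. For $p\in V\cap Y_j$ let $z$ be $\hat g_Y$-normal coordinates centred at $p$, with $\partial_{z_a}=Z_a$ at $p$. The \emph{model operator} at $p$ is
\[
N_p:=\Gamma(\partial_x+x^{-1}S_p)+T,\qquad T:=\sum_a\Gamma_a\partial_{z_a}.
\]
We cover $\wt Y_j$ by finitely many sets $V$, slightly shrunk. Every sufficiently small $\hat g_Y$-ball lies in one of them. Smooth functions on $\wt Y_j$, and the functions $\log x_i$ with $i<j$, are Lipschitz for $\hat g_Y$. By bounded geometry, $Z_a=\partial_{z_a}+O(|z|)$ and $\dvol_{\hat g_Y}=(1+O(|z|))dz$, uniformly in $p$. So \eqref{nf} shows:
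\begin{equation}\label{freeze}
\begin{gathered}
\rho\,(D-r^{-1}N_p)\in\Diff_e^1\text{ has coefficients of size }O(x+|z|),\\
\text{uniformly in }p\in Y_j .
\end{gathered}
\end{equation}

\section{Estimates on a model edge}

In this section $p$ is fixed, $N=N_p$, and $u\in C_0^\infty(\R_+\times\R^b\times F)$. Norms are those of $L^2(dx\,dz;L^2(F))$.

\begin{proposition}\label{model}
Let $S$ be a self-adjoint extension of $S_p$ whose domain is preserved by $\Gamma$ and the $\Gamma_a$. Assume that $|S|\ge\kappa>0$ and that
\begin{equation}\label{kato}
\|\rho_F^{-1/2}v\|^2\le K\langle|S|v,v\rangle\qquad\text{for }v\in\sD(S).
\end{equation}
Let $0<\eps\le\kappa$, and let $w(x)>0$ be locally Lipschitz with $|xw'|\le(\kappa-\eps)w$. Then
\[
\|w(x\rho_F)^{-1/2}u\|\le\frac{K\kappa}{\eps}\,\|w(x\rho_F)^{1/2}Nu\| .
\]
\end{proposition}

\begin{proof}
By \eqref{comm}, $J=\sgn S$ anticommutes with $\Gamma$ and commutes with $\Gamma_a$. Hence $\Gamma J$ and $\Gamma J\Gamma_a$ are self-adjoint, and integration in $z$ gives $\operatorname{Re}\langle Tu,w^2\Gamma Ju\rangle=0$. Put $X=\|wx^{-1/2}|S|^{1/2}u\|$. Integration by parts in $x$ gives
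\[
\operatorname{Re}\langle Nu,w^2\Gamma Ju\rangle
=\iint\frac{w^2}{x}\Bigl\langle\Bigl(|S|-\frac{xw'}{w}J\Bigr)u,u\Bigr\rangle_{L^2(F)}dx\,dz
\ge\frac\eps\kappa X^2 ,
\]
because $|S|-(\kappa-\eps)\ge\frac\eps\kappa|S|$. By \eqref{kato} applied to $Ju$, the left hand side is at most $K^{1/2}X\,\|w(x\rho_F)^{1/2}Nu\|$. This bounds $X$. Now apply \eqref{kato} to $u$.
\end{proof}

The next statement needs no self-adjoint extension and no gap.

\begin{proposition}\label{model-power}
For a constant $C>0$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\|(x\rho_F)^{-m}u\|\le C\|N^mu\|$ for all $u\in C_0^\infty(\R_+\times\R^b\times F)$.
\item[(ii)] $\|\rho_F^{-m}v\|\le C\|P_m(S_p)v\|$ for all $v\in C_0^\infty(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The symmetric operators $N_0=N-T$ and $T$ anticommute. Therefore
\[
\|N^mu\|^2=\langle(N_0^2+T^2)^mu,u\rangle=\sum_{l=0}^m\binom ml\|N_0^lT^{m-l}u\|^2\ge\|N_0^mu\|^2 .
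\]
Write $u=x^{m-1/2}\Gamma^{-m}\tilde u(t,z)$ with $t=\log x$. Using \eqref{comm} we find
\[
N_0^mu=x^{-1/2}\prod_{l=1}^m\bigl(\partial_t+l-\half+(-1)^lS_p\bigr)\tilde u .
\]
The factors commute. If $A$ is symmetric and independent of $t$, then $\|(\partial_t+A)\tilde u\|\ge\|A\tilde u\|$ in $L^2(dt\,dz)$. So deleting the $\partial_t$ one at a time does not increase the norm, and what remains is $\pm P_m(S_p)\tilde u$. Thus (ii) implies (i). For the converse, apply (i) to $\tilde u=\psi_1(\eps_1z)\psi_2(\eps_2t)v$, where $\psi_1,\psi_2$ are nonzero test functions. Let first $\eps_1\to0$ and then $\eps_2\to0$.
\end{proof}

\section{Estimates near the strata and a self-adjoint realization}

\begin{theorem}\label{central}
Assume $\sigma>0$. Then $D$ is self-adjoint with discrete spectrum on $\sD(D):=\{u\in\sH^{0,1/2}:Du\in L^2\}$. For $\lambda\notin\Spec D$ and all $s\in\R$, the map $D-\lambda\colon\sH^{s,1/2}\to\sH^{s-1,-1/2}$ is invertible.
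\end{theorem}

This is classical on closed manifolds, and we argue by induction on the dimension. The next three lemmas use the theorem only on links. Once the induction is complete, they hold as stated. We write $(W_j)$ for the hypothesis that $\sigma_l>0$ for all $l\ge j$. By \eqref{inherit}, $(W_{j+1})$ allows us to apply the theorem to $S_p$ for $p\in\wt Y_j$. We then regard $S_p$ as a self-adjoint operator. Its domain is preserved by $\Gamma$ and the $\Gamma_a$.

\begin{lemma}\label{kato-lemma}
Assume $(W_j)$. Then $|S_p|\ge\sigma_j$, and \eqref{kato} holds for $S=S_p$ with a constant independent of $p\in\wt Y_j$.
\end{lemma}

\begin{proof}
The first claim follows from discreteness and the definition of $\sigma_j$. By Theorem \ref{central}, the map $S_p\colon\sH^{1/2,1/2}(F)\to\sH^{-1/2,-1/2}(F)$ is invertible. It is norm continuous in $p$ by Lemma \ref{normal}. As $\wt Y_j$ is compact, the inverses are uniformly bounded.

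The inclusions $\sH^{1,1}(F)\subset\sD(S_p)$ are also uniformly bounded. By interpolation, $\||S_p|^{1/2}\varphi\|\le C\|\varphi\|_{1/2,1/2}$ for $\varphi\in C_0^\infty(F)$. For $v\in\sD(S_p)\subset\sH^{1,1/2}(F)$ we conclude that
\[
\|\rho_F^{-1/2}v\|\le C\|v\|_{1/2,1/2}\le C'\sup_\varphi\frac{|\langle S_pv,\varphi\rangle|}{\|\varphi\|_{1/2,1/2}}\le C''\||S_p|^{1/2}v\|.\qedhere
\]
\end{proof}

The following estimate is our main tool. Its dependence on $\eps$ will be decisive.

\begin{lemma}\label{collar}
Assume $(W_j)$. Fix $\lambda\in\C$ and a product $\omega$ of real powers of $x_1,\dots,x_{j-1}$. There are $c,C>0$ with the following property. Let $0<\eps\le\sigma_j$, and let $w>0$ be a locally Lipschitz function of $x=x_j$ with $|xw'|\le(\sigma_j-\eps)w$. Then
\begin{equation}\label{collar-est}
\|\omega wu\|_+\le\frac C\eps\,\|\omega w(D-\lambda)u\|_-
\end{equation}
for every $u$ supported in $\{x_j<c\eps^2\}$ for which both sides are finite.
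\end{lemma}

\begin{proof}
By (S3) we may assume $u\in C_0^\infty(M)$. Put $\ell=c_1\eps$, with a small $c_1>0$.

Suppose first that $u$ is supported in $\{x<\ell,\ |z|<\ell\}$, with $z$ centred at some $p\in Y_j$. On this set $r$ and $\omega$ are uniformly comparable to their values at $p$. Proposition \ref{model} and Lemma \ref{kato-lemma} give
\[
\|wu\|_+\le C\eps^{-1}\|wr^{-1}N_pu\|_- .
\]
By \eqref{freeze}, (S3) and the inequality $\rho\le\ell$,
\[
\|w(r^{-1}N_p-D+\lambda)u\|_-\le C\ell\bigl(\|w(D-\lambda)u\|_-+\|wu\|_+\bigr).
\]
The constants are independent of $p$, $\eps$, $w$ and $c_1$. We fix $c_1$ so small that the last term can be absorbed. This proves \eqref{collar-est} for such $u$.

By bounded geometry there are smooth functions $\chi_\alpha$ on $Y_j$, each supported in a $\hat g_Y$-ball of radius $\ell$, with $\sum\chi_\alpha^2=1$ and $\sum|d\chi_\alpha|^2_{\hat g_Y}\le C\ell^{-2}$. Their pull-backs to the collar satisfy $\sum\rho^2|d\chi_\alpha|_g^2\le Cx^2\ell^{-2}$. Let $u$ be supported in $\{x<c\eps^2\}$, where $c\sigma_j\le c_1$. Apply the first step to each $\chi_\alpha u$ and sum the squares. This gives
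\[
\|\omega wu\|_+\le\frac C\eps\|\omega w(D-\lambda)u\|_-+\frac C\eps\cdot\frac{c\eps^2}{c_1\eps}\|\omega wu\|_+ .
\]
For small $c$, independent of $\eps$, the last term is absorbed.
\end{proof}

\begin{lemma}\label{global}
Let $0\le j\le k$, assume $(W_{j+1})$, and put $\beta=x_{j+1}\cdots x_k$. Then for $\varphi\in C_0^\infty(M)$,
\[
\|\beta^{-1/2}\varphi\|\le C\bigl(\|r_{j+1}\beta^{1/2}D\varphi\|+\|\beta^{1/2}\varphi\|\bigr).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff function which equals $1$ near $0$ and has small support. For $l>j$ put $\psi_l=\chi(x_l)\prod_{j<i<l}(1-\chi(x_i))$. In the $i$-th collar we have $|dx_i|\le C/r_i$, and hence $|d\psi_l|\le C/r_{j+1}$. Apply Lemma \ref{collar} at the stratum $Y_l$ to $\psi_l\varphi$, with $\omega=r_{j+1}^{1/2}$, $w=1$, $\eps=\sigma_l$ and $\lambda=0$. Since $\rho=r_{j+1}\beta$, this bounds $\|\beta^{-1/2}\psi_l\varphi\|$ as required. On the support of $1-\sum_l\psi_l=\prod_{i>j}(1-\chi(x_i))$ the function $\beta$ is bounded away from zero.
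\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
Lemma \ref{global} with $j=0$, together with (S2), gives
\[
\|u\|_{1,1/2}\le C\bigl(\|(D-\lambda)u\|_{0,-1/2}+\|u\|_{0,-1/2}\bigr).
\]
By the compactness in (S1), the map $D-\lambda\colon\sH^{1,1/2}\to\sH^{0,-1/2}$ has closed range. If $\lambda\notin\R$, then (S4) shows that $D-\lambda$ and $D-\bar\lambda$ have no kernel in $\sH^{0,1/2}$. So the map is invertible.

By (S4), $D$ is symmetric on $\sD(D)$, and we have just shown that $D\pm i$ map $\sD(D)$ onto $L^2$. Thus $D$ is self-adjoint. Its resolvent is compact because $\sD(D)\subset\sH^{1,1/2}$. For real $\lambda$ the map above is a compact perturbation of an invertible one. It is therefore invertible unless $\lambda$ is an eigenvalue. The other values of $s$ are covered by (S2).
\end{proof}

\section{Invertibility on weighted edge Sobolev spaces}

\begin{theorem}\label{weights}
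Assume $0<\sigma<\infty$, and let $\lambda\in\C\setminus\R$ and $s\in\R$. The map
\[
D-\lambda\colon\sH^{s,\delta}(M)\to\sH^{s-1,\delta-1}(M)
\]
is injective if and only if $\delta\ge\frac12-\sigma$. It is invertible if and only if $|\delta-\frac12|<\sigma$.
\end{theorem}

The proof occupies the next three subsections. By (S2) the value of $s$ is irrelevant. Taking adjoints replaces $(\lambda,\delta)$ by $(\bar\lambda,1-\delta)$.

Lemma \ref{collar} allows a weight in $x_1,\dots,x_j$, but none in $x_{j+1},\dots,x_k$. For this reason we treat the strata in increasing order to gain decay, and in decreasing order to remove growth.

\subsection{The open range of weights}
We prove invertibility for $\delta=\frac12+\tau$ with $0\le\tau<\sigma$. The case $-\sigma<\tau<0$ follows by taking adjoints. By Theorem \ref{central} it suffices to show that if $\|u\|_+$ and $\|\rho^{-\tau}(D-\lambda)u\|_-$ are finite, then so is $\|\rho^{-\tau}u\|_+$.

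Suppose that $\|r_j^{-\tau}u\|_+<\infty$, which holds for $j=1$. Put $\eps=\sigma-\tau$. Let $\chi(x_j)$ be a cutoff function which equals $1$ near $x_j=0$ and is supported in $\{x_j<c\eps^2\}$. Apply Lemma \ref{collar} to $\chi u$, with $\omega=r_j^{-\tau}$ and the bounded weight $w_\eta=\max(x_j,\eta)^{-\tau}$. We get
\[
\|r_j^{-\tau}w_\eta\chi u\|_+\le C\bigl(\|\rho^{-\tau}(D-\lambda)u\|_-+\|r_j^{-\tau}u\|_+\bigr)
\]
with $C$ independent of $\eta$. Letting $\eta\to0$ gives $\|r_{j+1}^{-\tau}u\|_+<\infty$. After $k$ steps the claim follows.

\subsection{The critical weight}
We prove injectivity for $\delta=\frac12-\sigma$, and hence for all larger $\delta$. Let $(D-\lambda)u=0$. We claim that
\begin{equation}\label{step}
\|r_{j+1}^\sigma u\|_+<\infty\quad\Longrightarrow\quad\|r_j^\sigma u\|_+<\infty .
\end{equation}
If $u\in\sH^{0,1/2-\sigma}$, we can apply this for $j=k,\dots,1$. Then $u\in\sH^{0,1/2}$, and $u=0$ by Theorem \ref{central}.

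To prove \eqref{step}, normalize so that $\|r_{j+1}^\sigma u\|_+\le1$. Put $t=-\log x_j$, so that $\rho|dt|\le C$. For an interval $I$ let
\[
\mathsf m(I):=\|1_{\{t\in I\}}\,r_j^\sigma e^{-\sigma t}u\|_+\le1 .
\]

\emph{Step 1: comparison of two scales.} Let $L$ be large and $L^2\le R\le L^4$. We use Lemma \ref{collar} with
\[
\eps=1/R,\qquad\omega=r_j^\sigma,\qquad w=e^{-(\sigma-\eps)\max(t,L)} .
\]
Let $\chi(t)$ equal $1$ on $[\frac L2+1,R]$, vanish outside $[\frac L2,2R]$, and interpolate linearly in between. Since $e^{-L/2}<cL^{-8}\le c\eps^2$, the lemma applies to $\chi u$. It gives
\[
\|r_j^\sigma w\chi u\|_+\le CR\,\|r_j^\sigma w\chi'(t)u\|_+ .
\]
On $[L,L^2]$ we have $w\chi\ge e^{-\sigma t}$. On $[R,2R]$ we have $R|\chi'|=1$ and $w\le e^2e^{-\sigma t}$. On $[\frac L2,\frac L2+1]$ we have $R|\chi'|\le L^4$ and $w\le Ce^{-\sigma L/2}e^{-\sigma t}$. Consequently
\begin{equation}\label{two-scales}
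\mathsf m([L,L^2])\le C\,\mathsf m([R,2R])+CL^4e^{-\sigma L/2},
\end{equation}
with $C$ independent of $L$ and $R$.

\emph{Step 2: a gain in decay.} The interval $[L^2,L^4]$ contains $\lfloor2\log_2L\rfloor$ non-overlapping intervals of the form $[R,2R]$. Since $\mathsf m^2$ is additive, one of them satisfies
\[
\mathsf m([R,2R])\le\lfloor2\log_2L\rfloor^{-1/2}\,\mathsf m([L^2,L^4]).
\]
Inserting this in \eqref{two-scales}, we find for all sufficiently large $L$ that
\[
\mathsf m([L,L^2])\le\half\,\mathsf m([L^2,L^4])+e^{-\sigma L/4}.
\]
Iterate this inequality along $L,L^2,L^4,\dots$ and use $\mathsf m\le1$. The result is $\mathsf m([L,L^2])\le2e^{-\sigma L/4}$. Summation over the intervals $[L,L+1]$ now shows that $\|r_j^\sigma x_j^{7\sigma/8}u\|_+<\infty$.

\emph{Step 3: removal of the remaining weight.} Apply Lemma \ref{collar} once more, with $\eps=\sigma/8$, $\omega=r_j^\sigma$ and $w_\eta=\min(1,x_j/\eta)^{7\sigma/8}$. We apply it to $\chi(x_j)u$, where $\chi$ is now a fixed cutoff function equal to $1$ near $x_j=0$. Both sides are finite by Step 2. The right hand side is bounded independently of $\eta$, because $w_\eta\le1$ and $x_j$ is bounded away from zero on $\supp d\chi$. Letting $\eta\to0$ proves \eqref{step}.

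\subsection{Singular solutions}
Assume only $(W_{j+1})$. Let $p\in\wt Y_j$, and let $v\ne0$ be an eigenvector of $S_p$ with eigenvalue $\mu$. Choose $\eta>0$ so small that $\mu$ is the only eigenvalue in $[\mu-\eta,\mu+\eta]$. By Theorem \ref{central} and Lemma \ref{normal}, the resolvent
\[
(\zeta-S(y))^{-1}\colon\sH^{0,-1/2}(F)\to\sH^{1,1/2}(F)
\]
exists and is smooth in $y$ for $|\zeta-\mu|=\eta$ and $y$ near $p$. So the corresponding spectral projection $\Pi(y)$ is smooth, of constant finite rank. In particular, eigenvalues at boundary points of $\wt Y_j$ are limits of eigenvalues at points of $Y_j$.

Now let $p\in Y_j$. Choose real cutoff functions $\chi(x)$ and $\psi(y)$ with small supports, equal to $1$ near $0$ and near $p$. Define
\begin{equation}\label{sing}
u:=\chi\psi\,x^{-S(y)}\Pi(y)v=\frac{\chi\psi}{2\pi i}\oint_{|\zeta-\mu|=\eta}x^{-\zeta}(\zeta-S(y))^{-1}v\,d\zeta .
\end{equation}
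On the support of $u$ the function $r$ is bounded away from zero.

\begin{lemma}\label{sing-lemma}
With norms taken in $L^2(F)$ at fixed $(x,y)$,
\[
\|\rho_F^{-1/2}u\|+\|\rho_F^{1/2}Du\|\le Cx^{-\mu-\eta}.
\]
For each $\delta\le\frac12$ there is $c>0$ with $\|\rho_F^{-\delta}u\|\ge cx^{-\mu+\eta}$ for $(x,y)$ near $(0,p)$.
\end{lemma}

\begin{proof}
The contour integral shows that $u$, $x\partial_xu$ and $\partial_yu$ are $O(x^{-\mu-\eta})$ in $\sH^{1,1/2}(F)$. Moreover $(\partial_x+x^{-1}S(y))u=0$ near $x=0$. So the upper bound follows from \eqref{nf}. By the spectral theorem, $\|u\|\ge x^{-\mu+\eta}\|\Pi(y)v\|$ near $(0,p)$. The ranges of the $\Pi(y)$ form a continuous family of finite-dimensional subspaces of $\sH^{0,1/2}(F)$. On them the norms $\|\cdot\|$ and $\|\rho_F^{-\delta}\cdot\|$ are uniformly equivalent.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{weights}]
Let $\delta<\frac12-\sigma$. Choose $0<\theta<\min(\sigma,\frac13)$ with $\delta<\frac12-\sigma-2\theta$, and put $\delta'=\frac12-\sigma+\theta$. The spectra of the link operators are symmetric by \eqref{comm}. Hence for some $j$ and some $p\in Y_j$ there is an eigenvalue $\mu\in[\sigma,\sigma+\theta)$ of $S_p$. Take $u$ as in \eqref{sing}, with $\eta\le\theta$. Lemma \ref{sing-lemma} gives
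\[
u\in\sH^{0,\delta},\qquad u\notin\sH^{0,\delta'},\qquad(D-\lambda)u\in\sH^{0,\delta'-1}.
\]
Since $\delta'$ lies in the open range, there is $u_1\in\sH^{1,\delta'}$ with $(D-\lambda)u_1=(D-\lambda)u$. Then $u-u_1$ is a nonzero element of the kernel in $\sH^{0,\delta}$.

Finally, $\rho^{-\eta}D\rho^\eta=D+\eta\cl(d\rho/\rho)$, and $\cl(d\rho/\rho)\in\rho^{-1}C^\infty$. So the set of weights $\delta$ at which $D-\lambda$ is invertible is open. It therefore does not meet $(-\infty,\frac12-\sigma]$. By taking adjoints, it does not meet $[\frac12+\sigma,\infty)$.
\end{proof}

\subsection{Small eigenvalues}
The singular solutions also cover the case where $\sigma$ may vanish.

\begin{proposition}\label{small}
If $D$ is essentially self-adjoint on $C_0^\infty(M)$, then $\sigma\ge\frac12$.
\end{proposition}

\begin{proof}
Otherwise let $j$ be the largest index with $\sigma_j<\frac12$. Then $(W_{j+1})$ holds, and for some $p\in Y_j$ there is an eigenpair $(\mu,v)$ of $S_p$ with $|\mu|<\frac12$. Choose $\eta$ small, with $|\mu|+\eta<\frac12$. Let $u$ and $u'$ be given by \eqref{sing} for the eigenpairs $(\mu,v)$ and $(-\mu,\Gamma v)$. Thus $u'=\chi\psi\,\Gamma x^{S(y)}\Pi(y)v$. With $\beta=x_{j+1}\cdots x_k$, Lemma \ref{sing-lemma} gives
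\[
u,u'\in\beta^{1/2}L^2,\qquad Du,Du'\in\beta^{-1/2}L^2 .
\]
Apply (S4) to $(1-\chi(x/\eps))u$ and $u'$, and let $\eps\to0$. By \eqref{nf}, $\cl(dx)=r^{-1}(\Gamma+O(x))$. For small $x$ we have $\langle\Gamma u,u'\rangle_{L^2(F)}=\psi^2\|\Pi(y)v\|^2$, while the term $O(x)$ contributes $O(\eps^{1-2\eta})$. Hence
\begin{equation}\label{defect}
\langle Du,u'\rangle-\langle u,Du'\rangle=-\int r^{-1}\psi^2\|\Pi(y)v\|^2\dvol_{\hat g_Y}\ne0 .
\end{equation}

We now correct $u$ to an element of the maximal domain. By Lemma \ref{global},
\[
|\langle Du,\varphi\rangle|\le C\bigl(\|r_{j+1}\beta^{1/2}D\varphi\|+\|\varphi\|\bigr)\qquad\text{for }\varphi\in C_0^\infty(M).
\]
The Hahn--Banach theorem gives $u_1\in r_{j+1}\beta^{1/2}L^2$ with $Du-Du_1\in L^2$. Thus $u-u_1\in\sD_{\max}(D)=\sD_{\min}(D)$. By Lemma \ref{global}, the graph norm dominates $\|\beta^{-1/2}\cdot\|$ on $C_0^\infty(M)$. Approximating $u-u_1$ by test sections, we obtain
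\[
\langle D(u-u_1),u'\rangle=\langle u-u_1,Du'\rangle .
\]
On the other hand, $Du_1\in\beta^{-1/2}L^2$ and $\rho^{-1}|u_1||u'|$ is integrable. So (S4) gives $\langle Du_1,u'\rangle=\langle u_1,Du'\rangle$. The sum of the last two identities contradicts \eqref{defect}.
\end{proof}

\section{Minimal domains of the powers of a Dirac operator}

By (S1), (S2) and the closed graph theorem, the equality $\sD_{\min}(D^m)=\sH^{m,m}$ is equivalent to the inequality
\begin{equation}\label{hardy}
\|u\|_{m,m}\le C\bigl(\|D^mu\|+\|u\|\bigr)\qquad\text{for }u\in C_0^\infty(M).
\end{equation}
We shall also use that, by interpolation, for every $\eps>0$,
\begin{equation}\label{absorb}
\|u\|_{m-1,m-1}\le\eps\|u\|_{m,m}+C_\eps\|u\| .
\end{equation}
Fix $p\in Y_j$, and let $\mathcal I$ be the ideal of $C^\infty$ generated by $x$ and the coordinates $z$ centred at $p$. By \eqref{nf}, $D-r(p)^{-1}N_p\in\mathcal I\rho^{-1}\Diff_e^1$. Edge vector fields preserve $\mathcal I$, so
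\begin{equation}\label{freeze-m}
D^m-r(p)^{-m}N_p^m\in\mathcal I\,\rho^{-m}\Diff_e^m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Assume \eqref{hardy}, so that $\|\rho^{-m}u\|\le C(\|D^mu\|+\|u\|)$. Apply this to $u(x/\eps,z/\eps,\cdot)$, where $u$ is a test section on the model edge at $p$. Rescale and let $\eps\to0$. By \eqref{freeze-m} we obtain condition (i) of Proposition \ref{model-power}, with a constant independent of $p$. Since $\rho_F\le1$, condition (ii) gives $\|v\|\le C\|P_m(S_p)v\|$.

For the converse we use induction on the dimension. On a closed manifold \eqref{hardy} is the elliptic estimate. By continuity, the hypothesis $\|P_m(S_p)v\|\ge c\|v\|$ extends to all $p\in\wt Y_j$. By Lemma \ref{links} it is then inherited by the link operators of each $S_p$. So \eqref{hardy} holds for $S_p$ on $F_p$. As $P_m$ is monic of degree $m$, \eqref{absorb} yields
\[
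\|v\|_{m,m}\le C\bigl(\|P_m(S_p)v\|+\|v\|\bigr)\le C'\|P_m(S_p)v\| .
\]
Thus condition (i) of Proposition \ref{model-power} holds at every singular point $p$. For $u$ supported in $\{x+|z|<\ell\}$, (S2) and \eqref{freeze-m} now give
\[
\|u\|_{m,m}\le C_p\|D^mu\|+C_p\ell\,\|u\|_{m,m}.
\]
For small $\ell=\ell_p$ the last term is absorbed.

Choose smooth functions $\psi_p(x,z)$, supported in these neighbourhoods and equal to $1$ near $p$. The singular set is compact, so it is covered by the interiors of finitely many of the sets $\{\psi_p=1\}$. Outside their union, $\rho$ is bounded away from zero. Since $[D,\psi_p]=\cl(d\psi_p)$ is smooth on $\wt M$, the commutator $[D^m,\psi_p]$ maps $\sH^{m-1,m-1}$ to $L^2$. Therefore
\[
\|\rho^{-m}u\|\le C\bigl(\|D^mu\|+\|u\|_{m-1,m-1}\bigr)\qquad\text{for }u\in C_0^\infty(M).
\]
With (S2) and \eqref{absorb} this gives \eqref{hardy}.
\end{proof}

\section{Self-adjoint domains on a stratified space}

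\subsection{The interpolation scale}
Assume $\sigma>0$. Let $H^s(D)$, $s\in\R$, be the Hilbert scale of the self-adjoint operator of Theorem \ref{central}. Thus $H^s(D)=\sD(|D|^s)$ for $s\ge0$, and $H^{-s}(D)$ is its dual.

\begin{proof}[Proof of Theorem \ref{scale}]
The first assertion is Theorem \ref{central}, and we may assume $\sigma<\infty$. There is a continuous inclusion $\sH^{s,s}\subset H^s(D)$ for integers $s\ge0$, and by interpolation for all $s\ge0$.

\emph{Step 1: equality for $s<\sigma+\frac12$.} Suppose first that also $\frac12\le s\le1$. Let $u\in\sD(D)$ and $\varphi\in C_0^\infty(M)$. Then
\[
|\langle(D-i)u,\varphi\rangle|\le\|u\|_{H^s(D)}\|\varphi\|_{H^{1-s}(D)}\le C\|u\|_{H^s(D)}\|\varphi\|_{1-s,1-s}.
\]
Hence $\|(D-i)u\|_{s-1,s-1}\le C\|u\|_{H^s(D)}$. By Theorem \ref{weights} there is $u_1\in\sH^{s,s}$ with $(D-i)u_1=(D-i)u$ and $\|u_1\|_{s,s}\le C\|u\|_{H^s(D)}$. Both $u$ and $u_1$ lie in $\sH^{0,1/2}$, so they coincide. Since $\sD(D)$ is dense in $H^s(D)$, we get $H^s(D)=\sH^{s,s}$.

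The case $0\le s<\frac12$ follows by interpolation. For $s>1$ we proceed in steps of length one. If $u\in H^s(D)$, then $(D-i)u\in H^{s-1}(D)=\sH^{s-1,s-1}$, and as before $u\in\sH^{s,s}$.

\emph{Step 2: the remaining values.} Let $\sigma+\frac12\le s<\sigma+\frac32$. Then $|s-1|<\sigma+\frac12$. By Step 1 and duality, $H^{s-1}(D)=\sH^{s-1,s-1}$. So $D-i$ is an isomorphism from $H^s(D)$ onto $\sH^{s-1,s-1}$. Its restriction to $\sH^{s,s}$ is not onto, by Theorem \ref{weights}. Hence $\sH^{s,s}\ne H^s(D)$.

Moreover, $C_0^\infty(M)$ is dense in $H^s(D)$ if and only if $(D-i)C_0^\infty(M)$ is dense in $\sH^{s-1,s-1}$. This means that $D+i$ is injective on $\sH^{1-s,1-s}$. By Theorem \ref{weights} this holds for $s=\sigma+\frac12$ and fails for larger $s$.

Finally, $H^{s'}(D)$ is dense in $H^s(D)$ for $s'>s$. So the failure of density persists for all larger exponents. By (S1), equality fails for them as well.
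\end{proof}

\subsection{Integer powers}

\begin{lemma}\label{gaps}
We have $\sigma\le\gamma$, with equality if $\gamma\ge\frac12$.
\end{lemma}

\begin{proof}
If $\sigma>0$, then $|S_p|\ge\sigma$ by Lemma \ref{kato-lemma}. Hence $\sigma\le\gamma$. We prove the second claim by induction on the dimension. By continuity, the infimum \eqref{gamma} does not change if $p$ runs through all the $\wt Y_j$. So Lemma \ref{links} gives $\gamma(S_p)\ge\gamma\ge\frac12$ for every $p\in\wt Y_j$. By the induction hypothesis, $\sigma(S_p)\ge\frac12$. By Theorem \ref{scale}(a), $S_p$ is then essentially self-adjoint on $C_0^\infty(F_p)$. The inequality $\|S_pv\|\ge\gamma\|v\|$ therefore extends to all its $L^2$ eigensections, and $\sigma\ge\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
If $\gamma\ge m-\frac12$, then $\sigma=\gamma$. By Theorem \ref{scale}(a), $C_0^\infty(M)$ is a core for the self-adjoint operator $D^m$ with domain $H^m(D)$. Hence
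\begin{equation}\label{dom}
\sD_{\max}(D^m)=\sD_{\min}(D^m)=H^m(D).
\end{equation}

Conversely, let $D^m$ be essentially self-adjoint. An $L^2$ solution of $Du=e^{\pm i\pi/(2m)}u$ satisfies $D^mu=\pm iu$, and so it vanishes. Thus $D$ is essentially self-adjoint, and $\sigma\ge\frac12$ by Proposition \ref{small}. The self-adjoint operator $D^m$ with domain $H^m(D)$ must be the closure of $D^m|_{C_0^\infty(M)}$. Theorem \ref{scale}(a) now gives $m-\frac12\le\sigma\le\gamma$. This proves (a).

Part (b) follows from (a), \eqref{dom}, Lemma \ref{gaps} and Theorem \ref{scale}(b).
\end{proof}

\begin{remark}
At the threshold $\gamma=m-\frac12$, Theorem \ref{scale} and (S2) give
\[
\sH^{m,m}(M)\subsetneq\sD_{\min}(D^m)=\sD_{\max}(D^m)\subset\bigcap_{\delta<m}\sH^{m,\delta}(M).
\]
\end{remark}

\subsection{The Gauss--Bonnet and spin Dirac operators}
We end by expressing the conditions geometrically. For a link $F$, let $\mathcal H^q(F)$ be the space of harmonic $q$-forms of the Hilbert complex $(L^2\Omega^*(F),d_{\max})$. For $0\le q<f$, let $\lambda_q(F)$ be the bottom of the spectrum of $d_{\max}^*d_{\max}$ on the $q$-forms orthogonal to $\ker d_{\max}$.

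\begin{corollary}\label{GB}
The operator $(d+d^t)^m$ is essentially self-adjoint if and only if the link $F$ of every singular point satisfies, with $f=\dim F$,
\begin{align*}
\mathcal H^q(F)&=0&&\text{for }\bigl|q-\tfrac f2\bigr|<m-\half,\\
\lambda_q(F)+\bigl(q-\tfrac{f-1}2\bigr)^2&\ge m^2&&\text{for }0\le q<f .
\end{align*}
\end{corollary}

\begin{proof}
We use the classical separation of variables on a cone, see \cite{Che,BS}. The link operator is a direct sum of copies of
\[
S=\begin{pmatrix}\nu&-D_F\\-D_F&-\nu\end{pmatrix},
\]
where $D_F$ is the Gauss--Bonnet operator of $F$ and $\nu=q-\frac f2$ on $q$-forms. Let $\bar S$ be the self-adjoint extension given by $D_F=d_{\max}+d_{\max}^*$. Harmonic $q$-forms contribute the eigenvalues $\pm(q-\frac f2)$. By the polar decomposition of $d_{\max}$, the rest of the spectrum consists of the numbers
\[
\pm\half\pm\sqrt{\lambda+\bigl(q-\tfrac{f-1}2\bigr)^2},
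\]
where $\lambda$ runs through the spectrum whose bottom is $\lambda_q(F)$. So the stated conditions say that $|\bar S|\ge m-\frac12$ at every singular point. This implies $\gamma\ge m-\frac12$. Conversely, if $\gamma\ge m-\frac12$, then $\bar S$ is the closure of $S$, by the proof of Lemma \ref{gaps}. Hence $|\bar S|\ge\gamma$.
\end{proof}

The first condition is not affected by rescaling the links. Constant functions are harmonic, so $\gamma\le f/2$ for the Gauss--Bonnet operator. Thus, whatever the metric, $d+d^t$ can be essentially self-adjoint in the presence of a stratum of codimension two only through the borderline case $\gamma=\frac12$. The Hodge Laplacian is never essentially self-adjoint if there is a stratum of codimension at most three. In codimension four it again needs the borderline case, now $\gamma=\frac32$.

\begin{corollary}
Let $D$ be the spin Dirac operator. Assume that the scalar curvature of $g$ is bounded below, and that all singular strata have codimension at least $n_0\ge3$. Then $D^m$ is essentially self-adjoint for $2m\le n_0$, and its domain is $\sH^{m,m}(M)$ for $2m<n_0$.
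\end{corollary}

\begin{proof}
Here $A_i=0$ in \eqref{link}, so $S_p$ is a sum of copies of the spin Dirac operator of $F_p$, up to sign. By \eqref{metric}, the dilations of $g$ at $p$ converge to $dz^2+dx^2+x^2g_F(p)$, smoothly on compact subsets of the regular part. This limit metric therefore has nonnegative scalar curvature, which means that $\operatorname{scal}_{F_p}\ge f(f-1)$. Friedrich's inequality \cite{Fri} states that for $f\ge2$,
\[
\|S_pv\|^2\ge\frac f{4(f-1)}\int_{F_p}\operatorname{scal}_{F_p}|v|^2 .
\]
Its proof is an integration by parts, and is valid for $v\in C_0^\infty(F_p)$. Hence $\gamma\ge(n_0-1)/2$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
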